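\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\Bes}[1]{\dot B^{#1}_{\infty,\infty}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[No quasi-static blow up for $(NS)$]
{Solutions of the three dimensional Navier-Stokes equations\\
cannot blow up quasi-statically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a solution of the incompressible Navier-Stokes system in $\R^3$
blows up, then at arbitrarily small length scales $r$ the averaged velocity changes
by at least $c/r$ within a time $r^2$, where $c>0$ is universal. This gives scale
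invariant regularity criteria which involve only regularity in time, such as
$\partial_tu\in L^p(\Bes{-3+2/p})$ with $p$ finite, or $u\in H^{3/4}(L^2)$.
We also prove that a blow up is of Type~I if and only if $\partial_tu$ is bounded
in $\Bes{-3}$. The proof rests on a rescaled local energy estimate for the
fluctuation of the solution around its time average.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the following question: how much regularity in time
prevents a viscous incompressible flow from becoming singular? We consider the system
$$
(NS)\qquad
\partial_tu-\D u+u\cdot\nabla u=-\nabla p\,,\qquad \dive u=0\,,\qquad u_{|t=0}=u_0
$$
in $\R^3$. Throughout, $T$ is finite, and a solution is called \emph{regular} on
$[0,T[$ if it belongs to $C([0,T[;H^k)$ for every $k$. It \emph{blows up} at $T$ if
it has no regular extension beyond $T$. Since the work of J.~Leray \cite{Leray}, it
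is known that $\|\nabla u(t)\|_{L^2}$ then tends to infinity.

Two features of $(NS)$ will be used. The first is its invariance under
$u\mapsto ru(r^2t,rx)$. The second is the balance of energy. Its local form is
\begin{equation}\label{local}
\frac12(\partial_t-\D)|u|^2+|\nabla u|^2+\dive\big(Q(u)u\big)=0\,,
\end{equation}
where $Q(u)=\frac12|u|^2+p$ is given by
$$
Q(u):=\sum_{i,j}A_{ij}(u^iu^j)\quad\text{with}\quad
A_{ij}:=\frac12\delta_{ij}-\partial_i\partial_j\D^{-1},
$$
and its global form is
\begin{equation}\label{global}
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u(t')\|_{L^2}^2\,dt'=\|u_0\|_{L^2}^2\,.
\end{equation}
For $\sigma>0$ we use the Besov norms
$$
\|a\|_{\Bes{-\sigma}}:=\sup_{s>0}s^{\frac\sigma2}\|e^{s\D}a\|_{L^\infty}\,.
$$
By an observation of Y.~Meyer \cite{Meyer}, these are the weakest translation
invariant norms with their homogeneity. In particular $L^q$ embeds in $\Bes{-3/q}$
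for $1\le q<\infty$.

The classical scale invariant regularity criteria bound the size of $u$ or of its
space derivatives; see for instance \cite{Serrin,BdV,KoSh,ESS}. Much less is known
about conditions on the time increments $u(t)-u(t')$. For $\alpha$ in $[0,1]$, the
H\"older seminorms of
\begin{equation}\label{scale}
C^\alpha\big([0,T[;L^{\frac3{1+2\alpha}}\big)
\quad\text{and}\quad
C^\alpha\big([0,T[;\Bes{-1-2\alpha}\big)
\end{equation}
are scale invariant, so one may ask whether their smallness near $T$ rules out blow
up. For $\alpha=0$ the answer is positive. Continuity with values in $L^3$ was
treated by Y.~Giga \cite{Giga}, small jumps in $L^3$ by H.~Kozono and H.~Sohr
\cite{KoSo}, and small jumps in $B^{-1}_{\infty,\infty}$ by A.~Cheskidov and
R.~Shvydkoy \cite{CS}. In those cases the solution is the sum of a smooth part and
of a part which is small in a critical space.

This decomposition is lost when $\alpha>0$, and to our knowledge the question has
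remained open for all such $\alpha$. In the energy space, R.~Farwig, H.~Kozono and
H.~Sohr \cite{FKS} obtained regularity (in bounded domains) when the kinetic energy
is H\"older continuous with exponent larger than $1/2$. This covers $C^\alpha(L^2)$
for $\alpha>1/2$, whereas the exponent in \eqref{scale} is $1/4$.

The difficulty comes from slow concentration. Let $U\neq0$ be smooth, compactly
supported and divergence free, and consider the vector field
\begin{equation}\label{bubble}
b(t,x):=(T-t)^{-\frac34}\,U\Big(\frac x{(T-t)^{2/3}}\Big)\,.
\end{equation}
It belongs to $L^\infty([0,T[;L^2)\cap L^2([0,T[;\dot H^1)$, and
$$
\|\partial_tb(t)\|_{L^1}=C(T-t)^{\frac14}\,,\qquad
\|b(t)\|_{\Bes{-1}}=C'(T-t)^{-\frac1{12}}\,.
$$
Thus its time derivative tends to zero in a critical norm, while the field itself is
unbounded in all critical norms. Such a concentration is \emph{quasi-static}: the
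profile hardly changes during the diffusion time associated with its width.
Quasi-static blow up does occur for other parabolic equations. An example with the
same scaling as $(NS)$ is $\partial_tu-\D u=u^3$ in $\R^4$, see \cite{Schweyer}.
The natural way to exclude it for $(NS)$ would be to rescale the solution as in
\cite{KNSS} and to apply a Liouville theorem to the steady limit. But the Liouville
problem for steady flows in $\R^3$ is open, see \cite{Galdi}.

\medskip
We shall answer the question for all $\alpha$ at once. For a regular solution on
$[0,T[$ we define
$$
\Osc(u):=\lim_{\delta\to0}\ \sup_{0<s\le\delta}\
\sup_{\substack{t,t'\in[T-\delta,T[\\ |t-t'|\le s}}
s^{\frac12}\big\|e^{s\D}\big(u(t)-u(t')\big)\big\|_{L^\infty}
$$
and
$$
N(u):=\lim_{\delta\to0}\ \sup_{0<s\le\delta}\ \sup_{t\in[T-\delta,T[}
s^{\frac12}\|e^{s\D}u(t)\|_{L^\infty}\,.
$$
The number $N(u)$ measures the size of the small scales of the flow, while
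$\Osc(u)$ only measures how much each of them changes within its own diffusion time.
Clearly $\Osc(u)\le2N(u)$. Moreover, for any $\alpha$ in $[0,1]$ and any $\delta$ in
$]0,T]$,
\begin{equation}\label{holder}
\Osc(u)\le\sup_{T-\delta\le t'<t<T}
\frac{\|u(t)-u(t')\|_{\Bes{-1-2\alpha}}}{(t-t')^\alpha}\,\cdotp
\end{equation}
The field \eqref{bubble} satisfies $\Osc(b)=0$ and $N(b)=\infty$. Our main result
shows that nothing of the kind happens for solutions.

\begin{theo}\label{main}
There is a universal constant $C$ such that every regular solution of $(NS)$ on
$[0,T[$ satisfies
$$
N(u)\le C\Osc(u)\big(1+\Osc(u)\big)^{40}.
$$
\end{theo}

The proof is given in Section~\ref{secmain}. We have not tried to optimize the
exponent $40$. Note that the right-hand side does not depend on the initial data.
The first consequence is the absence of quasi-static blow up.

\begin{theo}\label{crit}
There is a universal constant $c_0>0$ such that, if a regular solution of $(NS)$ on
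$[0,T[$ blows up at $T$, then $\Osc(u)\ge c_0$. In particular, for every $\alpha$ in
$[0,1]$, the seminorm of $u$ in $C^\alpha([T-\delta,T[;\Bes{-1-2\alpha})$ is at
least $c_0$, however small $\delta$ may be.
\end{theo}

Conversely, $\Osc(u)=0$ if $u$ does not blow up. We deduce criteria of
Ladyzhenskaya-Prodi-Serrin type for the time derivative.

\begin{cor}\label{serrin}
A regular solution of $(NS)$ on $[0,T[$ does not blow up at $T$ if one of the
following conditions holds:
\begin{itemize}
\item[(a)] $\partial_tu\in L^p([0,T[;\Bes{-3+\frac2p})$ for some $p$ in
$[1,\infty[$;
\item[(b)] $\partial_tu\in L^p([0,T[;L^q)$ with $\frac2p+\frac3q=3$ and $1<q\le3$;
\item[(c)] $\displaystyle\limsup_{t\to T}\|\partial_tu(t)\|_{\Bes{-3}}<c_0$;
\item[(d)] $u\in H^{\frac34}(]0,T[;L^2)$, or $u\in C^\alpha([0,T[;L^2)$ for some
$\alpha>1/4$.
\end{itemize}
\end{cor}

Theorem~\ref{crit} and its corollary are proved in Section~\ref{seccrit}.

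Since Theorem~\ref{main} requires no smallness, it also characterizes Type~I blow
up, understood in the general sense that the scaled local energy remains bounded
(condition (iv) below).

\begin{theo}\label{typeI}
For a regular solution of $(NS)$ on $[0,T[$, the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $\partial_tu\in L^\infty([0,T[;\Bes{-3})$;
\item[(ii)] $\Osc(u)<\infty$;
\item[(iii)] $u\in L^\infty([0,T[;\Bes{-1})$;
\item[(iv)] $\displaystyle\sup_{t<T}\ \sup_{x\in\R^3,\,r>0}\
\frac1r\int_{B(x,r)}|u(t,y)|^2\,dy<\infty$.
\end{itemize}
\end{theo}

This is proved in Section~\ref{sectypeI}. The new implication is
(ii)$\Rightarrow$(iii); the implication (iii)$\Rightarrow$(iv) is due to G.~Seregin
and D.~Zhou \cite{SZ}. The theorem shows that replacing smallness by finiteness in
Corollary~\ref{serrin}\,(c) would amount to excluding Type~I blow up, which we do
not do here.

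\medskip
We write $A\lesssim B$ when $A\le CB$ for a universal constant $C$. The weights
$$
\varpi_{x,R}(y):=\Big(1+\frac{|y-x|}R\Big)^{-2}
$$
serve to localize the heat flow. The few facts we need about them are collected in
the Appendix.

\section{Proof of Theorem~\ref{main}}\label{secmain}

The idea is the following. In a steady flow, the energy dissipated in a ball equals
the flux of energy entering it. This flux is cubic and we cannot bound it. However,
if the flow changes slowly then the flux is almost constant in time, and so is the
rate of dissipation. This is incompatible with the growth of the dissipation near a
singularity. To make the errors small, the radius of the ball has to be chosen
according to the size of the solution.

We may assume that $u_0\ne0$ and that $\Osc(u)$ is finite. Fix $K>\Osc(u)$, and then
$\delta$ in $]0,T]$ such that the supremum in the definition of $\Osc(u)$ is at most
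$K$. We write $e^{s\D}=e^{s\D/2}e^{s\D/2}$ and cut the interval between $t$ and $t'$
into pieces of length at most $s/2$. This gives, for $k\in\{0,1,2\}$,
$0<s\le\delta$ and $t,t'$ in $[T-\delta,T[$,
\begin{equation}\label{H}
\big\|\nabla^ke^{s\D}\big(u(t)-u(t')\big)\big\|_{L^\infty}
\lesssim Ks^{-\frac{k+1}2}\Big(1+\frac{|t-t'|}s\Big)\,.
\end{equation}
Fix a time $T'$ in $[T-\delta/2,T[$ and set $\rho_0:=(\delta/8)^{1/2}$. For $R\ge1$
and $0<r\le\rho_0$, we define the rescaled dissipation
$$
D_R(r):=\sup_{x\in\R^3}\ \frac1r\int_{T'-4r^2}^{T'-r^2}\int_{B(x,Rr)}
|\nabla u(t,y)|^2\,dy\,dt\,.
$$
It is nondecreasing in $R$, and it involves only times in $[T-\delta,T']$. The first
step is to check that it controls the size of $u(T')$.

\begin{lemme}\label{size}
Let $\rho\le\rho_0$ and $M\ge K^2$, and assume that $D_1(r)\le M$ for all
$r\le\rho$. Then for $0<s\le\rho^2$,
$$
\|e^{s\D}u(T')\|_{L^\infty}\lesssim
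M^{\frac12}s^{-\frac12}+\|u_0\|_{L^2}\,\rho^{-\frac32}\,.
$$
\end{lemme}

The main step is that a bound on $D_R$ improves itself when it is suitably related
to $R$. We set
$$
\kappa(\rho):=\min\Big\{\frac\rho{64}\,,\ \frac{K\rho^{3/2}}{\|u_0\|_{L^2}}\Big\}\,.
$$

\begin{prop}\label{improve}
There are universal constants $\mu\ge1$ and $C_1\ge1$ with the following property.
Let
$$
R\ge R_K:=\max\{1,(C_1K)^{25}\}\,,\qquad M(R):=\mu K^2R^{\frac{16}5}\,,
$$
and let $\rho\le\rho_0$. If $D_R(r)\le M(R)$ for all $r\le\rho$, then
$$
D_R(r)\le\frac{M(R)}{10}\quad\text{for all}\quad r\le\frac{\kappa(\rho)}R\,\cdotp
$$
\end{prop}

Lemma~\ref{size} is proved in Section~\ref{subsize}, and Proposition~\ref{improve}
in Sections~\ref{subfluct} and~\ref{subenergy}. In Section~\ref{subend} we conclude
by a descending induction on $R$.

\subsection{Proof of Lemma~\ref{size}}\label{subsize}

Let $r\le\rho$, $x\in\R^3$ and $t\in[T'-4r^2,T'-r^2]$. By \eqref{H} with $k=2$ and
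\eqref{young} with $k=1$ and $q=\infty$,
$$
|\D e^{r^2\D}u(T',x)|\lesssim
r^{-\frac52}\|\varpi_{x,r}\nabla u(t)\|_{L^2}+Kr^{-3}\,.
$$
By \eqref{cover}, the mean value of $\|\varpi_{x,r}\nabla u(t)\|^2_{L^2}$ over this
time interval is at most $CM/r$. Hence
$\|\D e^{s\D}u(T')\|_{L^\infty}\lesssim M^{1/2}s^{-3/2}$ for $s\le\rho^2$. The lemma
follows from the identity
$$
e^{s\D}u(T')=e^{\rho^2\D}u(T')-\int_s^{\rho^2}\D e^{s'\D}u(T')\,ds'
$$
and from the bound
$\|e^{\rho^2\D}u(T')\|_{L^\infty}\lesssim\rho^{-3/2}\|u_0\|_{L^2}$, which is a
consequence of \eqref{global}. \qed

\subsection{Estimates on the fluctuation}\label{subfluct}

We begin the proof of Proposition~\ref{improve}. For the moment $\mu\ge1$ and
$R\ge1$ are arbitrary, and no implicit constant depends on them. We write
\begin{equation}\label{defm}
M:=M(R)=mK^2R^3\quad\text{with}\quad m:=\mu R^{\frac15}\ge1\,.
\end{equation}
Let $r\le\kappa(\rho)/R$ and $x_0\in\R^3$. Until the end of Section~\ref{subenergy}
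we replace $u$ by the rescaled solution $ru(T'+r^2t,x_0+rx)$, which we still call
$u$. We have to prove that
\begin{equation}\label{goal}
\int_{-4}^{-1}\int_{B(0,R)}|\nabla u|^2\,dy\,dt\le\frac M{10}\,\cdotp
\end{equation}

Let us rewrite the assumptions in the new variables. Inequality \eqref{H} is scale
invariant, and since $64Rr\le\rho$ it holds for $s\le R^2$ and $t,t'$ in
$[-2^{14},0]$. The bound on $D_R$ gives
\begin{equation}\label{windows}
\sup_{x\in\R^3}\int_{-4^{j+1}}^{-4^j}\int_{B(x,2^jR)}|\nabla u|^2\,dy\,dt\le2^jM
\quad\text{for}\quad -1\le j\le6\,.
\end{equation}
Finally, $Rr\|u_0\|_{L^2}\rho^{-3/2}\le K\le M^{1/2}$ by definition of $\kappa$, so
Lemma~\ref{size} gives
\begin{equation}\label{attime0}
\|e^{s\D}u(0)\|_{L^\infty}\lesssim M^{\frac12}s^{-\frac12}
\quad\text{for}\quad s\le R^2.
\end{equation}

On the time interval $I:=[-2^{14},-1/4]$ we split $u$ into its average and its
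fluctuation:
$$
u=v+w\quad\text{with}\quad v:=\frac1{|I|}\int_Iu(t)\,dt\,.
$$
Both fields are divergence free. We also set
$$
B_x:=B(x,2R)\quad\text{and}\quad
\G_x(t):=1+M^{-\frac12}\|\varpi_{x,R}\nabla u(t)\|_{L^2}\,.
$$
From \eqref{windows} and \eqref{cover} we get, uniformly in $x$,
\begin{equation}\label{gamma}
\int_I\G_x^2(t)\,dt\lesssim1\,,\qquad
\|\varpi_{x,R}\nabla v\|_{L^2}\lesssim M^{\frac12}\,,\qquad
\|\varpi_{x,R}\nabla w(t)\|_{L^2}\lesssim M^{\frac12}\G_x(t)\,.
\end{equation}
Averaging \eqref{H} over $t'\in I$ and using \eqref{attime0}, we find for $t$ in $I$
\begin{align}
\|\nabla^ke^{s\D}w(t)\|_{L^\infty}&\lesssim Ks^{-\frac{k+1}2}(1+s^{-1})
&&\text{if } 0<s\le R^2,\ k\in\{0,1\},\label{wsup}\\
\|e^{s\D}v\|_{L^\infty}&\lesssim M^{\frac12}s^{-\frac12}
&&\text{if } 1/2\le s\le R^2.\label{vsup}
\end{align}

The next lemma is in the spirit of the refined Sobolev inequalities of \cite{GMO}.
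What matters is that no power of $R$ is lost and that the exponent of $\G_x$ is less
than one.

\begin{lemme}\label{L5}
For all $x$ in $\R^3$ and $t$ in $I$,
$$
\|v\|_{L^5(B_x)}\lesssim M^{\frac12}\quad\text{and}\quad
\|u(t)\|_{L^5(B_x)}\lesssim M^{\frac12}\G_x^{\frac{39}{40}}(t)\,.
$$
\end{lemme}

\begin{proof}
We apply \eqref{repr} to $v$ with $\sigma=R^2$. By \eqref{vsup},
$\|e^{R^2\D}v\|_{L^5(B_x)}\lesssim M^{1/2}R^{-2/5}$. For $s\le1$, Inequalities
\eqref{young} and \eqref{gamma} give
$\|\D e^{s\D}v\|_{L^5(B_x)}\lesssim M^{1/2}s^{-19/20}$. For $1\le s\le R^2$ we use
in addition \eqref{vsup} at the point $s/2$, and we get
$$
\|\D e^{s\D}v\|_{L^5(B_x)}
\le\|\D e^{s\D}v\|_{L^\infty}^{\frac35}\|\D e^{s\D}v\|_{L^2(B_x)}^{\frac25}
\lesssim M^{\frac12}\big(s^{-\frac32}\big)^{\frac35}\big(s^{-\frac12}\big)^{\frac25}
=M^{\frac12}s^{-\frac{11}{10}}.
$$
Integration in $s$ proves the bound on $v$. Next we apply \eqref{repr} to $w(t)$
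with $\sigma\le1$. By \eqref{wsup}, \eqref{young} and \eqref{gamma},
$$
\|w(t)\|_{L^5(B_x)}\lesssim
KR^{\frac35}\sigma^{-\frac32}+\sigma^{\frac1{20}}M^{\frac12}\G_x(t)\,.
$$
As $KR^{3/5}\le M^{1/2}$, the choice $\sigma=\G_x^{-1/2}(t)$ ends the proof.
\end{proof}

We now show that the fluctuation is small in a Sobolev norm of order $-1$.

\begin{lemme}\label{dual}
For all $x$ in $\R^3$, all $t$ in $I$ and all smooth vector fields $f$ supported in
$B_x$,
$$
\Big|\int w(t)\cdot f\,dy\Big|\lesssim
Km^{\frac3{10}}R^{\frac9{10}}\,\G_x^{\frac1{40}}(t)\,\|\nabla f\|_{L^{\frac{10}7}}\,.
$$
\end{lemme}

\begin{proof}
Set $g_s(t,y):=|\nabla e^{s\D}w(t,y)|$. By \eqref{repr} and an integration by parts,
\begin{equation}\label{split}
\Big|\int w(t)\cdot f\,dy\Big|\le\|e^{R^2\D}w(t)\|_{L^\infty}\|f\|_{L^1}
+\int_0^{R^2}\!\!\int g_s(t,y)\,|\nabla f(y)|\,dy\,ds\,.
\end{equation}
We have $\|f\|_{L^1}\lesssim R\|\nabla f\|_{L^1}$. So by \eqref{wsup}, the first
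term and the part of the integral where $s\ge1$ are bounded by a multiple of
$$
K(1+\log R)\|\nabla f\|_{L^1}\lesssim
Km^{\frac3{10}}R^{\frac9{10}}\|\nabla f\|_{L^{\frac{10}7}}\,.
$$

Now let $s\le1$ and set $h_s(y):=\|g_s(\cdot,y)\|_{L^2(I)}$. We claim that
\begin{equation}\label{claim}
g_s(t,y)\lesssim Ks^{-1}+K^{\frac25}s^{-\frac45}h_s^{\frac35}(y)\,.
\end{equation}
If $h_s(y)\ge Ks^{-2}$, this follows from the bound $g_s\lesssim Ks^{-2}$ given by
\eqref{wsup}. If $h_s(y)=0$ there is nothing to prove. In the remaining case, we
compare $g_s(t,y)$ with its mean value over a subinterval of $I$ of length
$\theta\le1$ containing $t$. Since $w(t)-w(t')=u(t)-u(t')$, Inequality \eqref{H}
gives
$$
g_s(t,y)\lesssim Ks^{-1}+Ks^{-2}\theta+\theta^{-\frac12}h_s(y)\,.
$$
We choose $\theta=(s^2h_s(y)/K)^{2/3}$. The last two terms are then equal, and
$\theta\le(s^2h_s(y)/K)^{3/5}$. This proves \eqref{claim}.

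According to which of the two terms in \eqref{claim} is the larger, we deduce that
$$
g_s\lesssim(Ks^{-1})^{\frac{39}{40}}g_s^{\frac1{40}}
+K^{\frac25}s^{-\frac45}h_s^{\frac35}\,.
$$
On the other hand \eqref{young}, \eqref{gamma} and \eqref{defm} give
$$
\frac1{|B_x|}\int_{B_x}g_s^2(t,y)\,dy\lesssim K^2m\,\G_x^2(t)
\quad\text{and}\quad
\frac1{|B_x|}\int_{B_x}h_s^2(y)\,dy\lesssim K^2m\,.
$$
By H\"older's inequality it follows that
$$
\|g_s(t)\|_{L^{\frac{10}3}(B_x)}\lesssim KR^{\frac9{10}}
\Big(s^{-\frac{39}{40}}m^{\frac1{80}}\G_x^{\frac1{40}}(t)
+s^{-\frac45}m^{\frac3{10}}\Big)\,.
$$
Both powers of $s$ are integrable on $]0,1]$, so inserting this bound in
\eqref{split} proves the lemma.
\end{proof}

\subsection{The energy balance: proof of Proposition~\ref{improve}}\label{subenergy}

Let $\phi$ be a smooth function with values in $[0,1]$, supported in $B_0$, equal to
$1$ on $B(0,R)$, and such that $|\nabla^k\phi|\lesssim R^{-k}$ for $k\le3$. We also
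fix two smooth functions of time. The first one, $\eta_1$, has values in $[0,1]$, is
supported in $]-5,-1/4[$ and equals $1$ on $[-4,-1]$. The second one, $\eta_2$, has
values in $[0,2^{-11}]$, is supported in $]-2^{14},-2^{12}[$ and has the same
integral as $\eta_1$. This is possible because $2^{-11}(2^{14}-2^{12})=6$.

We integrate \eqref{local} against $\eta\phi$, where $\eta:=\eta_1-\eta_2$. Since
$\eta$ and $\eta'$ have zero integral, we may subtract from each term of the
right-hand side its value at the time independent field $v$. We obtain
\begin{equation}\label{balance}
\iint\eta_1\phi|\nabla u|^2\,dy\,dt=\iint\eta_2\phi|\nabla u|^2\,dy\,dt
+\int_I\big(J_1+\eta J_2+\eta J_3\big)\,dt\,,
\end{equation}
with
\begin{align*}
J_1&:=\frac12\int(\eta'\phi+\eta\D\phi)\,w\cdot(u+v)\,dy\,,\\
J_2&:=\int Q(u)\,w\cdot\nabla\phi\,dy\,,\\
J_3&:=\int\big(Q(u)-Q(v)\big)\,v\cdot\nabla\phi\,dy\,.
\end{align*}
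Inequality \eqref{windows} with $j=6$ gives
\begin{equation}\label{past}
\iint\eta_2\phi|\nabla u|^2\,dy\,dt\le2^{-11}2^6M=\frac M{32}\,\cdotp
\end{equation}

Each of the three remaining terms contains the fluctuation as a factor, and will be
estimated by Lemma~\ref{dual}. To deal with the pressure we use a smooth partition
of unity $(\chi_n)_{n\in\Z^3}$, where $\chi_n$ is supported in $B_{Rn}$ and
$|\chi_n|+R|\nabla\chi_n|\lesssim1$. If $|n|>8$, the distance between $B_0$ and
$B_{Rn}$ is at least $R|n|/2$. We write
$$
\|a\|_{X_n}:=\|a\|_{L^5(B_{Rn})}+\|\nabla a\|_{L^2(B_{Rn})}\,.
$$
Lemma~\ref{L5} and \eqref{gamma} give $\|v\|_{X_n}\lesssim M^{1/2}$ and
$\|u\|_{X_n}\lesssim M^{1/2}\G_{Rn}$. As $R\ge1$, we have
$R^{-1}\|a\|_{L^2(B_{Rn})}\lesssim\|a\|_{L^5(B_{Rn})}$, and H\"older's inequality
yields
\begin{equation}\label{product}
\|\nabla(\chi_nab)\|_{L^{\frac{10}7}}\lesssim
\|a\|_{L^5(B_{Rn})}\|b\|_{X_n}+\|a\|_{X_n}\|b\|_{L^5(B_{Rn})}\,.
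\end{equation}

\subsubsection{Estimate of $J_1$}
The field $f=(\eta'\phi+\eta\D\phi)(u+v)$ is supported in $B_0$ and satisfies
$$
\|\nabla f\|_{L^{\frac{10}7}}\lesssim R^{\frac35}\|\nabla f\|_{L^2}
\lesssim R^{\frac35}\|u+v\|_{X_0}\lesssim R^{\frac35}M^{\frac12}\G_0\,.
$$
Since $KR^{3/2}=M^{1/2}m^{-1/2}$, Lemma~\ref{dual} gives
\begin{equation}\label{J1}
|J_1|\lesssim Km^{\frac3{10}}R^{\frac32}M^{\frac12}\G_0^2=m^{-\frac15}M\,\G_0^2\,.
\end{equation}

\subsubsection{Estimate of $J_2$}
As $w$ is divergence free, we may replace $Q(u)$ by $Q(u)-\overline Q$, where
$\overline Q$ is the mean value of $Q(u)$ on $B_0$. By Poincar\'e's inequality,
the field $f=(Q(u)-\overline Q)\nabla\phi$ satisfies
$$
\|\nabla f\|_{L^{\frac{10}7}}\lesssim R^{-1}\|\nabla Q(u)\|_{L^{\frac{10}7}(B_0)}\,.
$$
We write $Q(u)=\sum_nQ_n$ with $Q_n:=\sum_{i,j}A_{ij}(\chi_nu^iu^j)$. If $|n|\le8$,
the Calder\'on-Zygmund inequality, \eqref{product} and Lemma~\ref{L5} give
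$$
\|\nabla Q_n\|_{L^{\frac{10}7}}\lesssim M\,\G_{Rn}^{\frac{79}{40}}\,.
$$
If $|n|>8$, we use the fact that the kernel of $\nabla A_{ij}$ is bounded by
$C|y|^{-4}$ away from the origin. This gives
$$
\|\nabla Q_n\|_{L^{\frac{10}7}(B_0)}\lesssim
R^{\frac{21}{10}}(R|n|)^{-4}R^{\frac95}\|u\|^2_{L^5(B_{Rn})}
\lesssim|n|^{-4}M\,\G_{Rn}^{\frac{79}{40}}\,.
$$
We apply Lemma~\ref{dual} and the inequality
$\G_0^{1/40}\G_{Rn}^{79/40}\le\G_0^2+\G_{Rn}^2$, and we get
\begin{equation}\label{J2}
|J_2|\lesssim Km^{\frac3{10}}R^{-\frac1{10}}M\sum_{n\in\Z^3}(1+|n|)^{-4}\,\G_{Rn}^2\,.
\end{equation}

\subsubsection{Estimate of $J_3$}
The operators $A_{ij}$ are self-adjoint and $A_{ij}=A_{ji}$. Therefore
$$
J_3=\sum_{n\in\Z^3}\sum_{i,j}\int w^i\,\chi_n\,(u^j+v^j)\,H_{ij}\,dy
\quad\text{with}\quad H_{ij}:=A_{ij}(v\cdot\nabla\phi)\,.
$$
Let us check that
\begin{equation}\label{Hn}
\|H\|_{X_n}\lesssim R^{-1}M^{\frac12}(1+|n|)^{-4}\,.
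\end{equation}
For $|n|\le8$ this follows from
$$
\|H\|_{L^5}+\|\nabla H\|_{L^2}\lesssim
\|v\cdot\nabla\phi\|_{L^5}+\|\nabla(v\cdot\nabla\phi)\|_{L^2}
\lesssim R^{-1}\|v\|_{X_0}\,.
$$
For $|n|>8$ we use that $v\cdot\nabla\phi=\dive(\phi v)$. On $B_{Rn}$ this gives
$$
|H|+R|\nabla H|\lesssim(R|n|)^{-4}\|\phi v\|_{L^1}
\lesssim|n|^{-4}R^{-\frac85}M^{\frac12}\,,
$$
which implies \eqref{Hn}. By \eqref{product} and \eqref{Hn},
$$
\big\|\nabla\big(\chi_n(u^j+v^j)H_{ij}\big)\big\|_{L^{\frac{10}7}}
\lesssim R^{-1}M(1+|n|)^{-4}\,\G_{Rn}\,.
$$
Applying Lemma~\ref{dual} in each ball $B_{Rn}$, we find that $J_3$ obeys the same
bound \eqref{J2} as $J_2$.

\subsubsection{Choice of the constants}
We insert \eqref{past} and the three bounds above in \eqref{balance}, and we
integrate in time by means of \eqref{gamma}. Since $m=\mu R^{1/5}\ge\mu$, there is a
universal constant $C_2\ge1$ such that
$$
\int_{-4}^{-1}\int_{B(0,R)}|\nabla u|^2\,dy\,dt\le
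\Big(\frac1{32}+C_2\,\mu^{-\frac15}+C_2\,\mu^{\frac3{10}}KR^{-\frac1{25}}\Big)M\,.
$$
We take $\mu:=(40C_2)^5$ and then $C_1:=40C_2\mu^{3/10}$. If $R\ge R_K$, each of the
last two terms in the parenthesis is at most $1/40$. This proves \eqref{goal}, and
hence Proposition~\ref{improve}. \qed

\subsection{End of the proof of Theorem~\ref{main}}\label{subend}

We return to the original variables. Let $\mathcal P(R,\rho)$ be the statement
$$
D_R(r)\le M(R)\quad\text{for all}\quad 0<r\le\rho\,.
$$
For $R\ge2$ we have $D_{R/2}\le D_R$, and $M(R)/10\le M(R/2)$ because $2^{16/5}<10$.
So Proposition~\ref{improve} shows that for $R\ge2R_K$ and $\rho\le\rho_0$,
\begin{equation}\label{step}
\mathcal P(R,\rho)\ \Longrightarrow\ \mathcal P\big(R/2,\kappa(\rho)/R\big)\,.
\end{equation}

When $R$ is large, the range of $r$ need not be reduced. Indeed, \eqref{global}
gives
$$
D_R(r)\le\frac{R\,\|u_0\|_{L^2}^2}{\kappa(\rho_0)}
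\quad\text{if}\quad\frac{\kappa(\rho_0)}R\le r\le\rho_0\,,
$$
and the right-hand side is less than $M(R)/10$ for large $R$. So there is an integer
$k_0\ge0$, depending only on $K$, $\delta$ and $\|u_0\|_{L^2}$, such that for
$k>k_0$,
\begin{equation}\label{step0}
\mathcal P(2^kR_K,\rho_0)\ \Longrightarrow\ \mathcal P(2^{k-1}R_K,\rho_0)\,.
\end{equation}

To start the induction, we use that $u$ is regular on $[0,T']$. For all $R\ge1$ and
$r\le\rho_0$,
$$
D_R(r)\le3\rho_0\sup_{t\le T'}\|\nabla u(t)\|_{L^2}^2<\infty\,.
$$
Thus $\mathcal P(2^kR_K,\rho_0)$ holds for all $k$ large enough, depending on $T'$.
By \eqref{step0} it holds for $k=k_0$. After $k_0$ applications of \eqref{step} we
reach $\mathcal P(R_K,\rho_*)$, for a number $\rho_*$ in $]0,\rho_0]$ which does not
depend on $T'$.

Since $D_1\le D_{R_K}$, Lemma~\ref{size} now gives, for all $s\le\rho_*^2$ and all
$T'$ in $[T-\delta/2,T[$,
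$$
s^{\frac12}\|e^{s\D}u(T')\|_{L^\infty}\lesssim
KR_K^{\frac85}+s^{\frac12}\|u_0\|_{L^2}\,\rho_*^{-\frac32}\,.
$$
Therefore $N(u)\lesssim KR_K^{8/5}\lesssim K(1+K)^{40}$. Letting $K$ decrease to
$\Osc(u)$ proves Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{crit} and of Corollary~\ref{serrin}}\label{seccrit}

In view of Theorem~\ref{main} and \eqref{holder}, Theorem~\ref{crit} follows from
the next lemma. It is essentially the criterion of \cite{CS}, and we include a proof
in our notation.

\begin{lemme}
There is a universal constant $\varepsilon>0$ such that a regular solution on
$[0,T[$ with $N(u)<\varepsilon$ does not blow up at $T$.
\end{lemme}

\begin{proof}
Choose $\delta$ such that $s^{1/2}\|e^{s\D}u(t)\|_{L^\infty}\le\varepsilon$ for
$s\le\delta$ and $t$ in $[T-\delta,T[$. For such $t$, set $u^\flat:=e^{\delta\D}u$
and $u^\sharp:=u-u^\flat$. If $s\le\delta$, then
$\|e^{s\D}u^\sharp\|_{L^\infty}\le2\varepsilon s^{-1/2}$. If $s\ge\delta$, then
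$$
\|e^{s\D}u^\sharp\|_{L^\infty}\le\int_s^{s+\delta}\|\D e^{s'\D}u\|_{L^\infty}\,ds'
\lesssim\frac\delta s\,\|e^{\delta\D/2}u\|_{L^\infty}\lesssim\varepsilon s^{-\frac12}\,.
$$
Hence $\|\nabla u^\sharp\|_{\Bes{-2}}\lesssim\|u^\sharp\|_{\Bes{-1}}\lesssim
\varepsilon$, and \eqref{gmo} gives
$\|\nabla u^\sharp\|_{L^3}^3\lesssim\varepsilon\|\D u\|_{L^2}^2$. We also have
$\|\nabla u^\flat\|_{L^3}\lesssim\delta^{-3/4}\|u_0\|_{L^2}$. The energy estimate in
$\dot H^1$ then reads
$$
\frac12\frac d{dt}\|\nabla u\|_{L^2}^2+\|\D u\|_{L^2}^2\le\|\nabla u\|_{L^3}^3
\lesssim\varepsilon\|\D u\|_{L^2}^2+\delta^{-\frac94}\|u_0\|_{L^2}^3\,.
$$
If $\varepsilon$ is small enough, $\|\nabla u\|_{L^2}$ remains bounded up to time
$T$, so $u$ does not blow up.
\end{proof}

Let us turn to Corollary~\ref{serrin}. For $1\le p\le\infty$, H\"older's inequality
in time and \eqref{holder} with $\alpha=1-1/p$ give
$$
\Osc(u)\le\|\partial_tu\|_{L^p([T-\delta,T[;\Bes{-3+2/p})}
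\quad\text{for all}\quad\delta\in\,]0,T]\,.
$$
Letting $\delta$ tend to $0$ proves (a) and (c), and (b) is a particular case of
(a). Under either assumption in (d), the seminorm of $u$ in
$C^{1/4}([T-\delta,T[;L^2)$ tends to $0$ with $\delta$. For the first assumption,
this is due to the one dimensional Sobolev inequality
$$
\|u(t)-u(t')\|_{L^2}^2\lesssim(t-t')^{\frac12}\int_{t'}^t\!\int_{t'}^t
\frac{\|u(\tau)-u(\tau')\|_{L^2}^2}{|\tau-\tau'|^{5/2}}\,d\tau\,d\tau'\,.
$$
Since $L^2$ embeds in $\Bes{-3/2}$, Inequality \eqref{holder} with $\alpha=1/4$
gives $\Osc(u)=0$. \qed

\section{Type I solutions: proof of Theorem~\ref{typeI}}\label{sectypeI}

The implication (i)$\Rightarrow$(ii) is \eqref{holder} with $\alpha=1$.

Assume (ii). By Theorem~\ref{main} there is $\delta>0$ such that
$s^{1/2}\|e^{s\D}u(t)\|_{L^\infty}$ is bounded for $s\le\delta$ and $t\ge T-\delta$.
For $s\ge\delta$ this quantity is at most $C\delta^{-1/4}\|u_0\|_{L^2}$. For
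$t\le T-\delta$ it is at most $C\|u(t)\|_{L^3}$, which is bounded on
$[0,T-\delta]$. This proves (iii).

Assume (iii), and let $N_0$ be the norm of $u$ in $L^\infty([0,T[;\Bes{-1})$. For
completeness we prove the result of \cite{SZ} in the uniform form (iv). By scaling,
it is enough to bound
$$
\mathcal E:=\sup_{x\in\R^3,\,t<T}\Big(\int_{B(x,1)}|u(t)|^2\,dy
+\int_{(t-1)_+}^t\int_{B(x,1)}|\nabla u|^2\,dy\,dt'\Big)
$$
in terms of the scale invariant quantities $N_0$ and $\|u_0\|_{L^3}$. Note that
$\mathcal E$ is finite by \eqref{global}. The decomposition $Q(u)=\sum_nQ_n$ of
Section~\ref{subenergy}, with $R=1$ and centered at $x$, gives
$$
\inf_{c\in\R}\|Q(u)-c\|_{L^{\frac32}(B(x,2))}\lesssim
\sum_{n\in\Z^3}(1+|n|)^{-4}\|u\|^2_{L^3(B(x+n,2))}\,.
$$
We integrate \eqref{local} on $[0,t]\times\R^3$ against a cut-off function which
equals $1$ on $[t-1,t]\times B(x,1)$ and vanishes outside $]t-2,t]\times B(x,2)$.
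This gives
$$
\mathcal E\lesssim1+\|u_0\|_{L^3}^2
+\sup_{x\in\R^3,\,t<T}\int_{(t-2)_+}^t\|u(t')\|^3_{L^3(B(x,2))}\,dt'\,.
$$
For $s\le1$, interpolation between $L^\infty$ and $L^2$ and \eqref{young} give
$$
\|\D e^{s\D}u\|_{L^{\frac{10}3}(B(x,2))}\lesssim
s^{-\frac9{10}}N_0^{\frac25}\|\varpi_{x,1}\nabla u\|_{L^2}^{\frac35}\,.
$$
By \eqref{repr} with $\sigma=1$, it follows that
$\|u\|^3_{L^3(B(x,2))}\lesssim N_0^3+N_0^{6/5}\|\varpi_{x,1}\nabla u\|_{L^2}^{9/5}$.
Using \eqref{cover}, we arrive at
$$
\mathcal E\lesssim1+\|u_0\|_{L^3}^2+N_0^3+N_0^{\frac65}\mathcal E^{\frac9{10}}\,,
$$
which bounds $\mathcal E$ and proves (iv).

Finally, assume (iv). Then $s\|e^{s\D}|u(t)|^2\|_{L^\infty}$ is bounded uniformly in
$s$ and $t$. Thus $u\otimes u$ is bounded in $\Bes{-2}$, and by Jensen's inequality
$u$ is bounded in $\Bes{-1}$. Let $\mathbb P$ be the Leray projector. The kernel of
$e^{s\D}\mathbb P\dive$ has $L^1$ norm $Cs^{-1/2}$, and that of $\D e^{s\D}$ has
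$L^1$ norm $Cs^{-1}$. So $\partial_tu=\D u-\mathbb P\dive(u\otimes u)$ is bounded in
$\Bes{-3}$, which is (i). \qed

\appendix
\section{Some facts on the heat flow}

For $a$ in $H^2(\R^3)$ and $\sigma>0$, we have
\begin{equation}\label{repr}
a=e^{\sigma\D}a-\int_0^\sigma\D e^{s\D}a\,ds\,.
\end{equation}
If $s\le R^2$, then
$\varpi_{x,R}(y)\le(1+s^{-1/2}|y-y'|)^2\,\varpi_{x,R}(y')$ for all $y$ and $y'$. The
polynomial factor is absorbed by the Gaussian kernel. So Young's inequality gives,
for $k\in\{0,1\}$, $2\le q\le\infty$ and $0<s\le R^2$,
\begin{equation}\label{young}
\|\nabla^ke^{s\D}a\|_{L^q(B(x,2R))}\lesssim
s^{-\frac k2-\frac32\left(\frac12-\frac1q\right)}\|\varpi_{x,R}\,a\|_{L^2}\,.
\end{equation}
In the text this is always applied to a gradient. Next, the balls $B(x+Rn,R)$ with
$n\in\Z^3$ cover $\R^3$, and $\sum_n(1+|n|)^{-4}$ is finite. Hence for any
nonnegative measure $\nu$ on $\R^3$,
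\begin{equation}\label{cover}
\int\varpi_{x,R}^2\,d\nu\lesssim\sup_{y\in\R^3}\nu\big(B(y,R)\big)
\lesssim\sup_{y\in\R^3}\nu\big(B(y,R/2)\big)\,.
\end{equation}
Finally, we have used the following refined Sobolev inequality of P.~G\'erard,
Y.~Meyer and F.~Oru \cite{GMO} (see also \cite[Chapter~2]{BCD}): for $a$ in
$H^1(\R^3)$,
\begin{equation}\label{gmo}
\|a\|_{L^3}^3\lesssim\|a\|_{\Bes{-2}}\|\nabla a\|_{L^2}^2\,.
\end{equation}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren der mathematischen Wissenschaften 343, Springer, 2011.

\bibitem{BdV} H. Beir\~ao da Veiga,
A new regularity class for the Navier-Stokes equations in $\R^n$,
\emph{Chinese Ann. Math. Ser. B} 16 (1995), 407--412.

\bibitem{CS} A. Cheskidov and R. Shvydkoy,
The regularity of weak solutions of the 3D Navier-Stokes equations in
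$B^{-1}_{\infty,\infty}$, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 159--169.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak,
$L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness,
\emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{FKS} R. Farwig, H. Kozono and H. Sohr,
Energy-based regularity criteria for the Navier-Stokes equations,
\emph{J. Math. Fluid Mech.} 11 (2009), 428--442.

\bibitem{Galdi} G. P. Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations.
Steady-State Problems}, second edition, Springer, 2011.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru,
In\'egalit\'es de Sobolev pr\'ecis\'ees,
\emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles} 1996--1997,
\'Ecole polytechnique, expos\'e IV.

\bibitem{Giga} Y. Giga,
Solutions for semilinear parabolic equations in $L^p$ and regularity of weak
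solutions of the Navier-Stokes system,
\emph{J. Differential Equations} 62 (1986), 186--212.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak,
Liouville theorems for the Navier-Stokes equations and applications,
\emph{Acta Math.} 203 (2009), 83--105.

\bibitem{KoSh} H. Kozono and Y. Shimada,
Bilinear estimates in homogeneous Triebel-Lizorkin spaces and the Navier-Stokes
equations, \emph{Math. Nachr.} 276 (2004), 63--74.

\bibitem{KoSo} H. Kozono and H. Sohr,
Regularity criterion of weak solutions to the Navier-Stokes equations,
\emph{Adv. Differential Equations} 2 (1997), 535--554.

\bibitem{Leray} J. Leray,
Sur le mouvement d'un liquide visqueux emplissant l'espace,
\emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Meyer} Y. Meyer,
Wavelets, paraproducts and Navier-Stokes equations,
in \emph{Current Developments in Mathematics 1996}, International Press, 105--212.

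\bibitem{Schweyer} R. Schweyer,
Type II blow-up for the four dimensional energy critical semi linear heat equation,
\emph{J. Funct. Anal.} 263 (2012), 3922--3983.

\bibitem{SZ} G. Seregin and D. Zhou,
Regularity of solutions to the Navier-Stokes equations in
$\dot B^{-1}_{\infty,\infty}$, \emph{J. Math. Sci.} 244 (2020), 1003--1009.

\bibitem{Serrin} J. Serrin,
On the interior regularity of weak solutions of the Navier-Stokes equations,
\emph{Arch. Rational Mech. Anal.} 9 (1962), 187--195.

\end{thebibliography}

\end{document}
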